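\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\title{Point visibility graph recognition is NP-hard on three rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a graph $H$ and an integer $k$ we build, in polynomial time, a graph that is a point visibility graph exactly when $H$ contains $K_{k,k}$. This gives a short and elementary proof that recognizing point visibility graphs is NP-hard, even for graphs with a vertex of degree three.
\end{abstract}

\section{Introduction}

Visibility graphs record which pairs of objects in the plane can see each other. This paper concerns the case where the objects are points, and the points are also the only obstacles.

Let $P$ be a finite set of points in the plane. Two points of $P$ \emph{see} each other if the open segment between them contains no point of $P$. A point of $P$ on that open segment is a \emph{blocker} of the pair. The \emph{point visibility graph} (PVG) of $P$ has vertex set $P$ and an edge for every pair that see each other. For work on the colouring and connectivity of these graphs, see \cite{kpw,ppvw}.

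A \emph{visibility embedding} of a graph $G$ places its vertices at distinct points so that two vertices are adjacent exactly when their points see each other. We use the same name for a vertex and its point. The \emph{recognition} problem asks whether a given graph has a visibility embedding, and the \emph{reconstruction} problem asks for one to be produced. Both are discussed in the survey of Ghosh and Goswami \cite{gg}.

Ghosh and Roy \cite{gr} solved these problems for planar graphs and placed recognition in PSPACE. Roy \cite{roy} proved that recognition is NP-hard. His reduction from 3-SAT makes a grid rigid by means of very long lines, inserts six types of gadget points, and moves the grid lines repeatedly to align the blockers. Cardinal and Hoffmann \cite{ch} gave a more concise proof, which shows more: recognition is complete for the existential theory of the reals. They combine a structure called a \emph{fan} with the universality construction of Mn\"ev and Shor. They must also control the order of all crossings in an arrangement of segments, and exclude accidental collinearities by algebraic independence.

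Here we prove Roy's theorem without a universality theorem or a perturbation argument. All points lie on three rays and have explicit coordinates. The only outside result used is the NP-completeness of finding a balanced complete bipartite subgraph. In Section~\ref{sec:rays} we turn a $0/1$ matrix into a \emph{three-ray graph}, and show that embedding this graph amounts to labelling the rows and columns so that the ones are exactly the entries whose sums fall in a set of given size. In Section~\ref{sec:matrix} we construct a matrix that can be so labelled exactly when $H$ contains $K_{k,k}$. Section~\ref{sec:remarks} contains two closing remarks.

Several ingredients are borrowed. Locating points by their adjacencies to the first points of the rays from a vertex (Lemma~\ref{lem:rays}) follows Cardinal and Hoffmann \cite[Section 2]{ch}, and also occurs in an example of Ghosh and Roy \cite{gr}. Matching ordered sightlines with equally many blockers (Lemma~\ref{lem:copy}) is the counting principle behind fans \cite{ch}. That collinearity across three concurrent or parallel lines expresses addition is classical; see \cite{go} for its use in reductions. Lemma~\ref{lem:copy} is modelled on the notion of a Freiman isomorphism \cite{tv}. Encoding edges by sums from a set with distinct pairwise sums is a standard device (compare \cite{bs}), and related hardness results for sumsets appear in \cite{afsw,cnrsz}.

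\section{Three-ray graphs}\label{sec:rays}

Let $M$ be a $0/1$ matrix and $m$ a positive integer. An \emph{$m$-labelling} of $M$ consists of real row labels $\alpha_1>\alpha_2>\cdots$, real column labels $\gamma_1>\gamma_2>\cdots$, and a set $T$ of $m$ real numbers, such that
\[
\alpha_i+\gamma_j\in T \iff M_{ij}=1 \qquad\text{for all } i,j.
\]
Throughout this section, $m\ge4$ and $M$ is a nonzero matrix with at least two rows and two columns.

\subsection{Construction of a three-ray graph}

Obtain an $r\times s$ matrix $M^+$ by putting two zero rows above $M$ and then two zero columns on the left. Note that $M^+$ has an $m$-labelling if and only if $M$ does, since the new labels can be chosen so large that every new sum exceeds $\max T$.

The \emph{three-ray graph} $G(M,m)$ consists of a vertex $p$, three disjoint paths
\[
A=(a_1,\dots,a_r),\qquad B=(b_1,\dots,b_m),\qquad C=(c_1,\dots,c_s),
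\]
and the following further edges.
\begin{enumerate}
\item The vertex $p$ is joined to $a_1$, $b_1$ and $c_1$.
\item Every vertex of $B$ is joined to every vertex of $A$ and of $C$.
\item The vertex $a_i$ is joined to $c_j$ if and only if $M^+_{ij}=0$.
\end{enumerate}
Thus each path has at least four vertices, and the first two vertices of each path are adjacent to all vertices of the other two paths.

\subsection{Visibility embeddings of three-ray graphs}

\begin{lemma}\label{lem:rays}
In every visibility embedding of $G(M,m)$, the paths $A$, $B$, $C$ lie on three distinct rays from $p$, each running outwards in path order. The rays of $A$ and $C$ bound an angle smaller than $\pi$, and the ray of $B$ passes through its interior.
\end{lemma}

\begin{proof}
Since $p$ sees only $a_1,b_1,c_1$, all other points lie on three rays from $p$, whose first points are $a_1,b_1,c_1$. Two points of a ray are adjacent exactly when they are consecutive on it.

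Each of $a_2,b_2,c_2$ is adjacent to all three first points, so it is the second point of its ray. Hence these are the three second points, in some order. For $i\ge3$, the point $a_i$ is then neither first nor second, so it is not adjacent to the first point of its ray. It is adjacent to $b_1$ and $c_1$, and therefore lies on the ray of $a_1$. Neither $b_2$ nor $c_2$ lies on that ray, where it would have the three neighbours $a_1,a_3,a_4$. So the second point of the ray is $a_2$. The same argument applies to $B$ and $C$. Each ray therefore carries exactly one path, and carries it in path order because adjacent points are consecutive.

The rays of $A$ and $C$ are not opposite, since $a_1$ sees $c_1$. Take $i,j$ with $M^+_{ij}=1$. The open segment $a_ic_j$ lies in the interior of the convex angle between these rays. It contains a blocker, which can only be a point of $B$.
\end{proof}

\begin{lemma}\label{lem:label}
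The graph $G(M,m)$ is a PVG if and only if $M$ has an $m$-labelling.
\end{lemma}

\begin{proof}
Consider placements of the form
\begin{equation}\label{eq:place}
p=(0,0),\qquad a_i=(1/\alpha_i,\,0),\qquad b_l=(1/\beta_l,\,1/\beta_l),\qquad c_j=(0,\,1/\gamma_j),
\end{equation}
where $(\alpha_i)$, $(\beta_l)$, $(\gamma_j)$ are strictly decreasing sequences of positive reals. Put $T=\{\beta_1,\dots,\beta_m\}$.

In any such placement, $p$ sees exactly $a_1,b_1,c_1$, and each ray induces the required path. Every point of $B$ sees every point of $A\cup C$, because the two open sectors between neighbouring rays are empty. The segment $a_ic_j$ lies on the line $\alpha_ix+\gamma_jy=1$, so it crosses the ray of $B$ at $x=y=1/(\alpha_i+\gamma_j)$. It is therefore blocked exactly when $\alpha_i+\gamma_j\in T$. Hence \eqref{eq:place} is a visibility embedding if and only if $(\alpha_i)$, $(\gamma_j)$, $T$ form an $m$-labelling of $M^+$.

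By Lemma~\ref{lem:rays}, any visibility embedding can be brought to the form \eqref{eq:place} by an invertible affine map, and such maps preserve visibility. Conversely, any $m$-labelling of $M^+$ can be made positive by adding a large constant to every label and twice that constant to every element of $T$. It then gives a placement \eqref{eq:place}.
\end{proof}

\section{A biclique matrix}\label{sec:matrix}

We reduce from \textsc{Balanced Complete Bipartite Subgraph}: given a simple graph $H$ and a positive integer $k$, does $H$ contain $K_{k,k}$ as a subgraph? This problem is NP-complete, even for bipartite $H$; see \cite[problem GT24]{gj} and, for the proof, \cite{johnson}.

Let $H$ have vertices $1,\dots,n$, none of them isolated, and $m$ edges. We may assume that $k\ge2$ and $m\ge k^2$, as all other instances are trivial.

\subsection{Construction of a reduction graph}

Encode the edge $uv$ by the number $3^u+3^v$, and put
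\[
S=\{3^u+3^v : uv\in E(H)\},\qquad D=\{y-z : y,z\in S\}.
\]
Thus $|S|=m$. Let $R$ be the $0/1$ matrix whose rows are indexed by $S$ and whose columns are indexed by $D$, both in decreasing order, with
\[
R(x,d)=1 \iff x+d\in S.
\]
Let $J$ be the $k\times k$ matrix of ones. The \emph{biclique matrix} and the \emph{reduction graph} are
\[
M=\begin{pmatrix}0&J\\ R&0\end{pmatrix},\qquad G=G(M,m).
\]
The graph $G$ has $O(m^2)$ vertices. All numbers involved have $O(n)$ bits, so $G$ can be computed in polynomial time.

The block $R$ will force $T$ to satisfy the same additive relations as $S$. The block $J$ then asks for a $k\times k$ addition table with entries in $T$, and such a table will be a copy of $K_{k,k}$.

\subsection{Labellings of the biclique matrix}

In an $m$-labelling of $M$, we denote the labels of row $x$ and column $d$ of $R$ by $\alpha(x)$ and $\gamma(d)$. These are strictly increasing functions of $x$ and $d$. The labels of the rows and columns of $J$ are denoted by $\alpha'_1>\dots>\alpha'_k$ and $\gamma'_1>\dots>\gamma'_k$. Since $|T|=|S|$, we can write $T=\{t(x):x\in S\}$ with $t$ strictly increasing.

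\begin{lemma}\label{lem:copy}
In every $m$-labelling of $M$, and for all $x,y,z\in S$,
\[
t(x)+t(y)-t(z)\in T \iff x+y-z\in S.
\]
\end{lemma}

\begin{proof}
Fix $z\in S$. For each $y\in S$ we have $R(z,y-z)=1$, so $\alpha(z)+\gamma(y-z)\in T$. These $m$ numbers increase strictly with $y$, and $T$ has only $m$ elements. Hence
\[
\alpha(z)+\gamma(y-z)=t(y)\qquad\text{for all } y,z\in S.
\]
Taking $y=z$ gives $t(z)=\alpha(z)+\gamma(0)$ for every $z$, so $t(x)-t(z)=\alpha(x)-\alpha(z)$. Adding the last equation to the displayed one yields
\[
t(x)+t(y)-t(z)=\alpha(x)+\gamma(y-z).
\]
The right side lies in $T$ exactly when $R(x,y-z)=1$, that is, when $x+y-z\in S$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $M$ has an $m$-labelling, then $H$ contains $K_{k,k}$.
\end{lemma}

\begin{proof}
All sums $\alpha'_i+\gamma'_j$ lie in $T$. Define $x_i,y_j\in S$ by
\[
t(x_i)=\alpha'_i+\gamma'_1,\qquad t(y_j)=\alpha'_1+\gamma'_j,
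\]
and put $z=x_1=y_1$. The $x_i$ are distinct, and so are the $y_j$. Since $t(x_i)+t(y_j)-t(z)=\alpha'_i+\gamma'_j\in T$, Lemma~\ref{lem:copy} gives
\[
w_{ij}:=x_i+y_j-z\in S\qquad\text{for all } i,j.
\]
Regard the elements of $S$ as edges. Adding two of them in base three produces no carry. So the equation $x_i+y_j=z+w_{ij}$ says that $x_i$ and $y_j$ together have the same endpoints as $z$ and $w_{ij}$, counted with multiplicity.

Let $z=uv$. For $i,j\ge2$, neither $x_i$ nor $y_j$ equals $z$. Hence one of them contains $u$ but not $v$, and the other contains $v$ but not $u$. Name the endpoints of $z$ so that $x_2$ contains $v$. Taking $i=2$ shows that every $y_j$ contains $u$, and then taking $j=2$ shows that every $x_i$ contains $v$.

We can thus write $x_i=u_iv$ and $y_j=uv_j$ for $1\le i,j\le k$, where the $u_i$ are distinct and the $v_j$ are distinct. Then $w_{ij}$ has endpoints $u_i$ and $v_j$. So $u_iv_j$ is an edge of $H$ for all $i,j$, and in particular $u_i\ne v_j$. These edges form a $K_{k,k}$.
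\end{proof}

\subsection{Reduction from balanced complete bipartite subgraph}

It remains to label $M$ when a $K_{k,k}$ is given.

\begin{lemma}\label{lem:complete}
If $H$ contains $K_{k,k}$, then $M$ has an $m$-labelling by integers of $O(n)$ bits.
\end{lemma}

\begin{proof}
Let $u_1>\dots>u_k$ and $v_1>\dots>v_k$ be the two sides of the $K_{k,k}$. With $L=3^{n+2}$, set
\[
T=S,\qquad \alpha(x)=x,\qquad \gamma(d)=d,\qquad \alpha'_i=3^{u_i}+L,\qquad \gamma'_j=3^{v_j}-L.
\]
The numbers $3^1,\dots,3^n$ and all elements of $S\cup D$ have absolute value less than $L/3$. Hence the row labels and the column labels decrease as required. The block $R$ is correct by its definition. The block $J$ is correct because $\alpha'_i+\gamma'_j=3^{u_i}+3^{v_j}\in S$. The two zero blocks are correct because $\alpha'_i+\gamma(d)>2L/3>\max S$ and $\alpha(x)+\gamma'_j<0<\min S$.
\end{proof}

\begin{theorem}
Recognizing point visibility graphs is NP-hard, even among graphs with a vertex of degree three.
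\end{theorem}

\begin{proof}
The graph $G$ is computed from $(H,k)$ in polynomial time, and its vertex $p$ has degree three. By Lemma~\ref{lem:label}, $G$ is a PVG if and only if $M$ has an $m$-labelling. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this holds if and only if $H$ contains $K_{k,k}$.
\end{proof}

\begin{cor}
Reconstructing point visibility graphs is NP-hard, even for graphs promised to have a visibility embedding with rational coordinates of polynomial length.
\end{cor}

\begin{proof}
If $H$ contains $K_{k,k}$, then Lemma~\ref{lem:complete} and the proof of Lemma~\ref{lem:label} give such an embedding of $G$. Otherwise $G$ has no visibility embedding. Given a polynomial-time reconstruction algorithm, we could therefore decide $(H,k)$ by running it on $G$ up to its time bound and checking the output.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The degree three in the theorem cannot be lowered unless $\mathrm{P}=\mathrm{NP}$. If a vertex $p$ of a PVG has degree at most two, then all points lie on at most two rays from $p$. So the graph is a path, or it consists of two completely joined paths with $p$ attached to one end of each. All such graphs are PVGs, and they are easily recognized in polynomial time.

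The proof is short because, on three rays, the condition for blocking becomes a linear equation. For the same reason it gives NP-hardness only. The stronger classification of Cardinal and Hoffmann \cite{ch} requires multiplication to be simulated as well.

\end{document}
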